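# The Mukadé operator by Gaussian elimination and partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuda, Ohkubo and Shiraishi proved that the matrix elements of the Mukadé vertex operator between generalized Macdonald functions are products of Nekrasov factors. We give an elementary proof for every rank, including existence, uniqueness and the exact normalization. Gaussian elimination turns the defining relations of the operator into the partial fraction expansions of two rational functions of one variable. Their residues are the rules for adding a box to a Nekrasov factor. We also deduce the normalization conjecture stated by Fukuda, Ohkubo and Shiraishi.

## 1. Introduction

Awata, Feigin, Hoshino, Kanai, Shiraishi and Yanagida [AFHKSY] conjectured a $q$-analogue of the factorization formula of [AFLT]. It implies the five-dimensional AGT correspondence. Theorem 1 below states it in the form proved by Fukuda, Ohkubo and Shiraishi [FOS].

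**Known proofs.** For rank one see [AFHKSY, CNO]. For general rank we know of two approaches.

* The proof in [FOS] constructs the generalized Macdonald functions by screened vertex operators. It uses the analytic theory of the asymptotically free Macdonald eigenfunctions, the Kajihara–Noumi transformation, and continuation from special parameters. Existence of the operator is proved separately by gluing topological vertices, and uniqueness rests on a Kac determinant [O].
* Neguț [N1, N2] proved the geometric counterpart: the Ext operator on the $K$-theory of moduli spaces of sheaves satisfies the corresponding commutation relations. His proof uses the shuffle algebra and computations on Hecke correspondences. To deduce Theorem 1, one must also identify the fixed-point classes with the normalized generalized Macdonald functions.

Bourgine, Cassia and Stoyan [BCS] derive the Pieri rule for generalized Macdonald functions from the theorem of [FOS]. We prove this rule directly.

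**What is new.** The main new step is Lemma 5. It converts the defining relations, for all $N$ currents at once, into two identities in one spectral variable. We use it three times:

1. Applied to two first-order approximate solutions, it gives the Pieri rule.
2. Applied to an exact solution, it gives uniqueness and the product formula.
3. Read backwards, it gives existence.

All sums in a given matrix element are finite. We use no screening operators, hypergeometric identities, Kac determinant, shuffle algebra or geometry. Theorem 1 is proved from three classical facts about ordinary Macdonald functions, (M1)–(M3) below.

**Ideas taken from elsewhere.** The triangular factorization of the quantum Miura operator is due to Neguț [N1, Theorem 1.2]. Its truncations are related to the Nazarov–Sklyanin Lax operator [NS]; see Mickler [Mi] for higher rank. The quadratic relation in Lemma 4 is from [FF, AKOS]. Residues of $Y$-functions were used to study the bifundamental operator in [BFMZZ]. The character identity in Lemma 2 is standard [NY]. We prove everything we use from these sources.

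## 2. The theorem

Fix $q,t\in\mathbb C^\times$ with $q^mt^n\ne1$ for $(m,n)\ne(0,0)$. Put
$$p=q/t,\qquad \gamma=p^{-1/2},\qquad M=(1-q)(1-t^{-1}),\qquad \kappa=M/(1-p),$$
$$\zeta(s)=\frac{(1-qs)(1-s/t)}{(1-s)(1-ps)}=1+\kappa\Big(\frac1{1-s}-\frac1{1-ps}\Big)=\exp\sum_{n\ge1}(1-q^n)(1-t^{-n})\frac{s^n}n. \tag{1}$$
As a rational function, $\zeta(s)=\zeta(1/(ps))$ and $\zeta(\infty)=1$.

### Partitions

Let $\alpha,\beta$ be partitions. For a box $\square=(\rho,\sigma)$ in row $\rho$ and column $\sigma$, put
$$\chi_\square=q^{\sigma-1}t^{1-\rho},\qquad \mathrm{arm}_\alpha=\alpha_\rho-\sigma,\qquad \mathrm{leg}_\alpha=\alpha'_\sigma-\rho,$$
$$c_\alpha(\square)=1-q^{\mathrm{arm}_\alpha}t^{\mathrm{leg}_\alpha+1},\qquad c'_\alpha(\square)=1-q^{\mathrm{arm}_\alpha+1}t^{\mathrm{leg}_\alpha}.$$
Let $g_\alpha,c_\alpha,c'_\alpha$ be the products of $\chi_\square,c_\alpha(\square),c'_\alpha(\square)$ over $\square\in\alpha$. The Nekrasov factor is
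$$N_{\alpha\beta}(w)=\prod_{\square\in\alpha}\big(1-wq^{\mathrm{arm}_\alpha}t^{\mathrm{leg}_\beta+1}\big)\prod_{\square\in\beta}\big(1-wq^{-\mathrm{arm}_\beta-1}t^{-\mathrm{leg}_\alpha}\big).$$

The letters $\lambda,\mu,\nu$ denote $N$-tuples of partitions, $\lambda=(\lambda^1,\dots,\lambda^N)$. Given $u\in(\mathbb C^\times)^N$, a box $\square$ in the $i$-th component has *content* $u_i\chi_\square$. Put
$$\epsilon_\lambda=\sum_iu_i\Big(1-M\sum_{\square\in\lambda^i}\chi_\square\Big).$$
Call $u$ *generic* if $u_i/u_j\notin q^{\mathbb Z}t^{\mathbb Z}$ for $i\ne j$ and the $\epsilon_\lambda$ are pairwise distinct. Both conditions are assumed in [FOS].

For generic $u$, distinct boxes have distinct contents, so we denote a box by its content. The sets of addable and removable boxes of $\lambda$ are $A(\lambda)$ and $R(\lambda)$.

### Currents

Let $\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$ be the Fock space, with vacuum $|0\rangle$, of $N$ bosons
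$$[a^{(i)}_m,a^{(j)}_n]=\delta_{ij}\,\delta_{m+n,0}\,m\,\frac{1-q^{|m|}}{1-t^{|m|}}.$$
For $n\ge1$ put $h^i_{-n}=(1-t^{-n})\gamma^{(i-1)n}a^{(i)}_{-n}$ and $h^i_n=(t^n-1)\gamma^{(1-i)n}a^{(i)}_n$. Then $[h^i_n,h^i_{-n}]=-n(1-q^n)(1-t^{-n})$. In this notation the currents of [FOS, §2.2] are
$$\Lambda_j(z)=\exp\Big(\sum_{n\ge1}\frac{z^n}n\Big(h^j_{-n}+(1-p^{-n})\sum_{i<j}h^i_{-n}\Big)\Big)\exp\Big(\sum_{n\ge1}\frac{z^{-n}}nh^j_n\Big),$$
$$\Lambda_I(z)=\;:\!\Lambda_{i_0}(z)\Lambda_{i_1}(pz)\cdots\Lambda_{i_{k-1}}(p^{k-1}z)\!:\qquad\text{for }I=\{i_0<\dots<i_{k-1}\},$$
$$X^{(k)}(z)=\sum_nX^{(k)}_nz^{-n}=\sum_{|I|=k}\Big(\prod_{i\in I}u_i\Big)\Lambda_I(z).$$
Here $I\subseteq\{1,\dots,N\}$, so $X^{(0)}(z)=1$ and $X^{(N+1)}(z)=0$. The mode $X^{(k)}_n$ lowers the degree by $n$, and $X^{(k)}_0|0\rangle=e_k(u)|0\rangle$, where $e_k$ is the elementary symmetric polynomial. We write $X_n=X^{(1)}_n$.

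### Macdonald functions

Let $P_\alpha(a_{-n})$ be the Macdonald function with each power sum replaced by the corresponding $a_{-n}$. We quote three facts for $N=1$.

* **(M1)** $P_\alpha(a_{-n})|0\rangle$ is an eigenvector of $X_0$ with eigenvalue $\epsilon_\alpha$ ([AMOS]; [Mac, VI.4]).
* **(M2)** $\langle0|P_\alpha(a_n)P_\beta(a_{-n})|0\rangle=\delta_{\alpha\beta}\,c'_\alpha/c_\alpha$ [Mac, VI (6.19)].
* **(M3)** For $\beta=\alpha+\square$, the coefficient of $P_\beta$ in $P_{(1)}P_\alpha$ is [Mac, VI (6.24)(iv)]
$$\pi_{\beta/\alpha}=\prod_{\square'\text{ above }\square}\frac{c_\beta(\square')\,c'_\alpha(\square')}{c_\alpha(\square')\,c'_\beta(\square')}.$$

Give $a^{(i)}_{-n}$ the *weight* $in$, and grade the dual space accordingly. Then $X_0$ is the sum of the $N$ rank-one operators and of terms that lower the weight. By (M1) and (M2), for generic $u$ it has unique eigenvectors with eigenvalue $\epsilon_\lambda$ of the form
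$$|P_\lambda\rangle=\prod_iP_{\lambda^i}(a^{(i)}_{-n})|0\rangle+\text{lower weight},\qquad \langle P_\lambda|=\langle0|\prod_iP_{\lambda^i}(a^{(i)}_n)+\text{higher weight}.$$
These are the generalized Macdonald functions. They satisfy $\langle P_\lambda|P_\mu\rangle=\delta_{\lambda\mu}\prod_ic'_{\lambda^i}/c_{\lambda^i}$.

Their integral forms are $|K_\lambda\rangle=C^+_\lambda|P_\lambda\rangle$ and $\langle K_\lambda|=C^-_\lambda\langle P_\lambda|$. The nonzero constants $C^\pm_\lambda$ are those of [FOS, §3.5], with the monomials written as products over boxes $\square=(\rho,\sigma)$:
$$C^+_\lambda=\prod_i\Big[c_{\lambda^i}\prod_{j>i}N_{\lambda^i\lambda^j}(pu_i/u_j)\prod_{\square\in\lambda^i}\Big(-\gamma^{i-1}t^{-\rho}u_i\prod_{j>i}\frac{-u_j}{pu_i\chi_\square}\Big)\Big],$$
$$C^-_\lambda=\prod_i\Big[c_{\lambda^i}\prod_{j<i}N_{\lambda^i\lambda^j}(pu_i/u_j)\prod_{\square\in\lambda^i}\Big(-\gamma^{1-i}t^{1-\rho}u_i\prod_{j<i}\frac{-u_j}{pu_i\chi_\square}\Big)\Big].$$

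### Statement

We consider linear maps $V:\mathcal F\to\prod_n\mathcal F_n$. Operators and bras to the left of $V$ are formed with parameters $v$. Operators and kets to its right are formed with parameters $u$.

**Theorem 1** ([FOS, Theorem 1.2 and Proposition 4.2]). *Let $u$ and $v$ each be generic, and let $x\in\mathbb C^\times$. There is a unique $V$ with $\langle0|V|0\rangle=1$ and*
$$\Big(1-\frac xz\Big)X^{(k)}(z)\,V=\Big(1-p^{-k}\frac xz\Big)V\,X^{(k)}(z)\qquad(k=1,\dots,N). \tag{2}$$
*Its matrix element $\langle K_\lambda|V|K_\mu\rangle$ equals*
$$G(\lambda,\mu):=\frac{\big((-\gamma^2)^Ne_N(u)\,x\big)^{|\lambda|}}{(\gamma^2x)^{|\mu|}}\prod_{i=1}^N\frac{u_i^{|\mu^i|}g_{\mu^i}}{\big(v_i^{|\lambda^i|}g_{\lambda^i}\big)^{N-1}}\prod_{i,j=1}^NN_{\lambda^i\mu^j}(pv_i/u_j).$$

## 3. Adding a box

This section records how the explicit products above change when a box is added. Define
$$\Upsilon_\alpha(y)=\Big(1-\frac1y\Big)\prod_{\square\in\alpha}\zeta(\chi_\square/y),\qquad Y_\lambda(y)=\prod_i\Upsilon_{\lambda^i}(y/u_i).$$
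The product of the $\zeta$'s telescopes along each row, which gives
$$Y_\lambda(y)=\prod_i\Big(1-\frac{u_i}y\Big)\prod_{a\in\lambda}\zeta(a/y)=\frac{\prod_{a\in A(\lambda)}(1-a/y)}{\prod_{r\in R(\lambda)}(1-pr/y)}. \tag{3}$$
The displayed zeros $a$ and poles $pr$ are all distinct. For $a\in A(\lambda)$, the number $pa$ is not among them. Hence
$$U_\lambda(a)=\frac1{a\,Y_\lambda'(a)},\qquad D_\lambda(a)=p\kappa\,a^2\,Y_\lambda(pa)$$
are finite and nonzero. Primes on $Y$ and $\Upsilon$ denote derivatives. By (1),
$$\operatorname*{Res}_{y=a}\frac1{Y_\lambda(y)}=a\,U_\lambda(a),\qquad \operatorname*{Res}_{y=pr}Y_\lambda(y)=-\frac{D_{\lambda-r}(r)}r. \tag{4}$$

**Lemma 2.** *With $\chi=\chi_\square$,*
$$\frac{N_{\alpha+\square,\beta}(w)}{N_{\alpha\beta}(w)}=-w\chi\,\Upsilon_\beta(w\chi),\qquad \frac{N_{\alpha,\beta+\square}(w)}{N_{\alpha\beta}(w)}=\Upsilon_\alpha(p\chi/w). \tag{5}$$

*Proof.* Treat $q,t$ as indeterminates and let a bar invert them. Put $B_\alpha=\sum_{\square\in\alpha}\chi_\square$. We claim that
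$$\sum_{\square\in\alpha}q^{\mathrm{arm}_\alpha}t^{\mathrm{leg}_\beta+1}+\sum_{\square\in\beta}q^{-\mathrm{arm}_\beta-1}t^{-\mathrm{leg}_\alpha}=B_\alpha+p^{-1}\bar B_\beta-p^{-1}MB_\alpha\bar B_\beta .$$
On either side, $f\mapsto p^{-1}\bar f$ exchanges $\alpha$ and $\beta$. So it suffices to compare the terms with nonnegative powers of $q$. Summing $B_\alpha$ by rows and $\bar B_\beta$ by columns gives
$$-p^{-1}MB_\alpha\bar B_\beta=\sum_{\rho,\sigma\ge1}q^{-\sigma}t^{1-\rho}(q^{\alpha_\rho}-1)(t^{\beta'_\sigma}-1).$$
The nonnegative part of this is $\sum_{\square\in\alpha}q^{\mathrm{arm}_\alpha}t^{\mathrm{leg}_\beta+1}-B_\alpha$, which proves the claim. Therefore
$$N_{\alpha\beta}(w)=\prod_{\square\in\alpha}(1-w\chi_\square)\prod_{\square'\in\beta}\Big(1-\frac w{p\chi_{\square'}}\Big)\prod_{\square\in\alpha,\ \square'\in\beta}\zeta\Big(\frac{w\chi_\square}{p\chi_{\square'}}\Big).$$
Now (5) follows from $\zeta(s)=\zeta(1/(ps))$. ∎

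By (5), the function $G$ satisfies $G(\emptyset,\emptyset)=1$ and
$$G(\lambda+a,\mu)=x\,a\,Y_\mu(pa)\,G(\lambda,\mu),\qquad G(\lambda,\mu+a)=\frac{pa}x\,Y_\lambda(a)\,G(\lambda,\mu). \tag{6}$$
Here the contents of $\lambda$ are formed with $v$, and those of $\mu$ with $u$.

**Lemma 3.** *Let $\beta=\alpha+\square$, where $\square=(\rho,\sigma)$, and put $\chi=\chi_\square$. Then*
$$\frac{c_\beta}{c_\alpha}=(1-t)\,t^{\rho-1}\chi^2\,\Upsilon'_\alpha(\chi)\,\pi_{\beta/\alpha}. \tag{7}$$
*Moreover, for $a\in A(\lambda)$,*
$$\frac{\langle K_{\lambda+a}|K_{\lambda+a}\rangle}{\langle K_\lambda|K_\lambda\rangle}=\frac{D_\lambda(a)}{U_\lambda(a)}. \tag{8}$$

*Proof.* By (5), the ratio $N_{\beta\alpha}(w)/\big((1-w)N_{\alpha\alpha}(w)\big)$ tends to $\chi^2\Upsilon'_\alpha(\chi)$ as $w\to1$. We compute the same limit from the definition of the Nekrasov factor. The box $\square$ cancels $1-w$. Each box $\square'$ to its left contributes $c_\beta(\square')/c_\alpha(\square')$. Each of the $\rho-1$ boxes $\square'$ above it contributes $t^{-1}c'_\beta(\square')/c'_\alpha(\square')$. Since $c_\beta(\square)=1-t$, this gives (7).

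Next, we have
$$c_\alpha c'_\alpha=N_{\alpha\alpha}(1)\prod_{(\rho',\sigma')\in\alpha}(-q^{\sigma'}t^{\rho'-1}),\qquad \frac{N_{\beta\beta}(w)}{N_{\beta\alpha}(w)}=\Upsilon_\alpha(p\chi/w)\,\zeta(w/p).$$
Since $(1-w)\zeta(w/p)\to-\kappa$ as $w\to1$, it follows that
$$\frac{c_\beta c'_\beta}{c_\alpha c'_\alpha}=\kappa\,q^\sigma t^{\rho-1}\chi^2\,\Upsilon'_\alpha(\chi)\,\Upsilon_\alpha(p\chi).$$
Take $\alpha=\lambda^i$ and $a=u_i\chi$. By (5) and the definition of $C^\pm_\lambda$, the left side of (8) is
$$t^{1-2\rho}u_i^2\;\frac{c_\beta c'_\beta}{c_\alpha c'_\alpha}\prod_{j\ne i}\Upsilon_{\lambda^j}(a/u_j)\,\Upsilon_{\lambda^j}(pa/u_j)=p\kappa\,a^3\,Y'_\lambda(a)\,Y_\lambda(pa).$$
This is $D_\lambda(a)/U_\lambda(a)$. ∎

## 4. Gaussian elimination

Collect all the currents in a block matrix $\mathbb L(y)$ with blocks $\mathbb L_{mn}:\mathcal F_n\to\mathcal F_m$, for $m,n\ge0$:
$$L_n(y)=\sum_{k=0}^N(-y)^{-k}X^{(k)}_n,\qquad \mathbb L_{mn}(y)=L_{n-m}(p^my)\big|_{\mathcal F_n}.$$
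Write $\zeta(s)=\sum_{l\ge0}\zeta_ls^l$, so that $\zeta_0=1$ and $\zeta_1=M$. Define a diagonal matrix $\mathbb D$, a lower triangular matrix $\mathbb A$ and an upper triangular matrix $\mathbb B$ by
$$\mathbb D_{mm}=\mathbb A_{mm}=\mathbb B_{mm}=X_0-\kappa p^my,\qquad \mathbb A_{m,m-l}=\zeta_lp^{-l}X_{-l},\qquad \mathbb B_{m-l,m}=\zeta_lX_l\qquad(l\ge1).$$
Every block of a product of the form (lower triangular)(arbitrary)(upper triangular) is a finite sum.

**Lemma 4 (Lax equation).** $\mathbb A\,\mathbb L=\mathbb L\,\mathbb B$.

*Proof.* Put $s=z/w$. By (1), normal ordering $\Lambda_i(w)\Lambda_j(z)$ produces the factor $1$ if $i>j$, the factor $1/\zeta(s)$ if $i=j$, and the factor $\zeta(s/p)/\zeta(s)$ if $i<j$. For $|I|=k$, consider
$$\zeta(p^{k-1}s)\,\Lambda_j(w)\Lambda_I(z)-\zeta(1/s)\,\Lambda_I(z)\Lambda_j(w),$$
with each $\zeta$ expanded as a power series in its argument. The normal ordering factors telescope. If $j\in I$, both terms equal $:\!\Lambda_j(w)\Lambda_I(z)\!:$ and cancel. If $j\notin I$ and $d=\#\{i\in I:i<j\}$, we get $:\!\Lambda_j(w)\Lambda_I(z)\!:$ multiplied by
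$$\zeta(p^{d-1}s)-\zeta(p^{-d}/s)=\kappa\big(\delta(p^{d-1}s)-\delta(p^ds)\big),\qquad \delta(s)=\sum_{n\in\mathbb Z}s^n.$$

In the second case write $J=I\cup\{j\}=\{j_0<\dots<j_k\}$, so that $j=j_d$. The constant term in $w$ is $\kappa(T_d-T_{d+1})$, where
$$T_d=\;:\!\prod_{l<d}\Lambda_{j_l}(p^lz)\prod_{l\ge d}\Lambda_{j_l}(p^{l-1}z)\!:.$$
For fixed $J$, the sum over $d=0,\dots,k$ is $\kappa(\Lambda_J(z/p)-\Lambda_J(z))$. Multiply by $\prod_{j\in J}u_j$, sum over $J$, and take the coefficient of $z^{-n}$. This gives
$$\sum_{l\ge0}\zeta_l\Big(p^{(k-1)l}X_{-l}X^{(k)}_{n+l}-X^{(k)}_{n-l}X_l\Big)=\kappa\,(p^n-1)\,X^{(k+1)}_n\qquad(0\le k\le N).$$
Restrict to $\mathcal F_{m+n}$, multiply by $(-p^my)^{-k}$, and sum over $k$. Since $(p^n-1)X^{(0)}_n=0$, the right side becomes $\kappa y(p^m-p^{m+n})\mathbb L_{m,m+n}$. The resulting identity is the $(m,m+n)$ block of the lemma. ∎

Since $\mathbb L(\infty)=1$, block Gaussian elimination gives a factorization
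$$\mathbb L=\mathbb F\,\mathbb H\,\mathbb E,$$
with $\mathbb F$ lower unitriangular, $\mathbb H$ diagonal and $\mathbb E$ upper unitriangular. Their blocks are rational in $y$, and all three matrices equal $1$ at $y=\infty$. Define operators $Y(y),F(y),E(y)$ on $\mathcal F$, of degrees $0,1,-1$, by the blocks
$$Y(p^ny)=\mathbb H_{nn}(y),\qquad F(p^ny)=\mathbb F_{n+1,n}(y),\qquad E(p^ny)=\mathbb E_{n,n+1}(y).$$

Lemma 4 says that $(\mathbb F^{-1}\mathbb A\mathbb F)\,\mathbb H=\mathbb H\,(\mathbb E\mathbb B\mathbb E^{-1})$. The left side is lower triangular and the right side is upper triangular, so both are diagonal. Hence
$$\mathbb D\mathbb H=\mathbb H\mathbb D,\qquad \mathbb A\mathbb F=\mathbb F\mathbb D,\qquad \mathbb E\mathbb B=\mathbb D\mathbb E. \tag{9}$$
By the first equation, $Y(y)$ commutes with $X_0$. It is therefore diagonal in the basis $|K_\lambda\rangle$.

For an operator $T$ on $\mathcal F$, let $T_{\nu\lambda}$ be the coefficient of $|K_\nu\rangle$ in $T|K_\lambda\rangle$. Suppose $|\nu|=|\lambda|+1$, and put $\omega=(\epsilon_\lambda-\epsilon_\nu)/M\ne0$. If $\nu=\lambda+a$, then $\omega=a$. The blocks of (9) next to the diagonal give
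$$F(y)_{\nu\lambda}=\frac{p^{-1}(X_{-1})_{\nu\lambda}}{\omega-y},\qquad E(y)_{\lambda\nu}=\frac{(X_1)_{\lambda\nu}}{\omega-y}. \tag{10}$$

We also need two bosons, which do not depend on $u$:
$$b_{-1}=\frac1{p\kappa}\sum_ih^i_{-1},\qquad b_1=\frac1\kappa\sum_ip^{1-i}h^i_1 .$$
From $[h^i_1,h^i_{-1}]=-M$ we get $[\Lambda_j(z),b_{\pm1}]=(1-p^{\pm1})z^{\pm1}\Lambda_j(z)$ for every $j$. Hence
$$[X^{(k)}_n,b_{\pm1}]=(1-p^{\pm k})\,X^{(k)}_{n\pm1}. \tag{11}$$
The case $k=1$, $n=0$ reads
$$(X_{-1})_{\nu\lambda}=p\kappa\omega\,(b_{-1})_{\nu\lambda},\qquad (X_1)_{\lambda\nu}=\kappa\omega\,(b_1)_{\lambda\nu}. \tag{12}$$
In particular, $F(0)=\kappa b_{-1}$ and $E(0)=\kappa b_1$.

## 5. The key lemma

Let $V$ be arbitrary. Its failure to satisfy (2) is measured by
$$\Delta^{(k)}_n=\big(X^{(k)}_n-xX^{(k)}_{n-1}\big)V-V\big(X^{(k)}_n-p^{-k}xX^{(k)}_{n-1}\big),\qquad \Delta_n(y)=\sum_{k=0}^N(-y)^{-k}\Delta^{(k)}_n .$$
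Note that $\Delta^{(0)}_n=0$.

For $i,j\ge0$, define operators $\psi_i(y)$ and $\phi_j(y)$, of degrees $i$ and $-j$, by the blocks
$$\psi_i(p^ny)=(\mathbb F^{-1})_{n,n-i}(y),\qquad \phi_j(p^ny)=(\mathbb E^{-1})_{n-j,n}(y).$$
Then $\psi_0=\phi_0=1$, $\psi_1(y)=-F(y/p)$ and $\phi_1(y)=-E(y/p)$. For $i>0$, both $\psi_i$ and $\phi_i$ vanish at $y=\infty$.

**Lemma 5.** *For every $V$,*
$$\sum_{i,j\ge0}\psi_i(y)\,\Delta_{i-j}(p^{-i}y)\,\phi_j(y)=Y(y)V-\big[V+xF(y/p)V-xVF(y)\big]Y(y), \tag{13}$$
$$\sum_{i,j\ge0}\psi_i(y)\,\Delta_{i-j+1}(p^{-i}y)\,\phi_j(py)=xVY(py)-Y(y)\big[xV+VE(y)-E(y)V\big]. \tag{14}$$
*The sums are finite in each block.*

*Proof.* Put $L_{[i,j]}(y)=L_{i-j}(p^{-i}y)$. With all arguments equal to $y$, the identities $\mathbb F^{-1}\mathbb L=\mathbb H\mathbb E$ and $\mathbb L\mathbb E^{-1}=\mathbb F\mathbb H$ give
$$\sum_{i\ge0}\psi_iL_{[i,j]}=\begin{cases}0&j>0,\\ Y&j=0,\\ YE&j=-1,\end{cases}\qquad\qquad \sum_{j\ge0}L_{[i,j]}\phi_j=\begin{cases}0&i>0,\\ Y&i=0,\\ FY&i=-1.\end{cases}$$
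By definition,
$$\Delta_{i-j}(p^{-i}y)=L_{[i,j]}(y)V-xL_{[i,j+1]}(y)V-VL_{[i,j]}(y)+xVL_{[i-1,j]}(y).$$
These four terms contribute to (13), in order,
$$Y(y)V,\qquad 0,\qquad -VY(y),\qquad xVF(y)Y(y)+x\psi_1(y)VY(y).$$
Likewise,
$$\Delta_{i-j+1}(p^{-i}y)=L_{[i,j-1]}(y)V-xL_{[i,j]}(y)V-VL_{[i+1,j]}(py)+xVL_{[i,j]}(py).$$
These four terms contribute to (14), in order,
$$Y(y)E(y)V+Y(y)V\phi_1(py),\qquad -xY(y)V,\qquad 0,\qquad xVY(py).$$
Substituting the values of $\psi_1$ and $\phi_1$ finishes the proof. ∎

## 6. The Pieri rule

Call a pair $(\lambda,a)$, with $a\in A(\lambda)$, *terminal* if $a$ lies in the last nonempty component of $\lambda+a$. Every nonempty $\nu$ equals $\lambda+a$ for some terminal pair. For these pairs the Pieri coefficient reduces to rank one.

**Lemma 6.** *If $(\lambda,a)$ is terminal, then $(X_{-1})_{\lambda+a,\lambda}=U_\lambda(a)$.*

*Proof.* Let $a$ be the box $\square=(\rho,\sigma)$ in component $i$. Put $\alpha=\lambda^i$, $\beta=\alpha+\square$ and $h=\sum_jh^j_{-1}=p\kappa\,b_{-1}$. Let $\tau$ be the coefficient of $|P_{\lambda+a}\rangle$ in $h|P_\lambda\rangle$. By (12), its coefficient in $X_{-1}|P_\lambda\rangle$ is $a\tau$. We claim that
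$$\tau=(1-t^{-1})\,\gamma^{i-1}\,\pi_{\beta/\alpha}\prod_{j>i}\frac{a-u_j/p}{a-u_j}.$$

If $i=N$, compare the terms of highest weight and use (M3).

If $i<N$, let $\iota$ be the inclusion of the Fock space of the first $N-1$ bosons. The annihilation part of $\Lambda_N(z)$ acts trivially on the image of $\iota$. So
$$X_0\,\iota=\iota\,(X_0+u_N),\qquad (X_{-1}-u_Nh)\,\iota=\iota\,(X_{-1}-p^{-1}u_Nh),$$
where the operators to the right of $\iota$ are those of rank $N-1$. The first equation shows that $\iota|P_\mu\rangle=|P_{(\mu,\emptyset)}\rangle$. The second then gives $(a-u_N)\,\tau^{[N]}=(a-u_N/p)\,\tau^{[N-1]}$, where the superscript is the rank. The claim follows by induction on $N$.

On the other hand, (5) and (7) give
$$\frac{C^+_{\lambda+a}}{C^+_\lambda}=-\gamma^{i-1}t^{-\rho}u_i\,\frac{c_\beta}{c_\alpha}\prod_{j<i}\Upsilon_{\lambda^j}(a/u_j)\prod_{j>i}\Big(1-\frac{u_j}{pa}\Big)=\tau\,a^2\,Y'_\lambda(a).$$
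Thus $(X_{-1})_{\lambda+a,\lambda}=a\tau\,C^+_\lambda/C^+_{\lambda+a}=U_\lambda(a)$. ∎

**Proposition 7.** *We have $Y(y)|K_\lambda\rangle=Y_\lambda(y)|K_\lambda\rangle$ and*
$$X_{-1}|K_\lambda\rangle=\sum_{a\in A(\lambda)}U_\lambda(a)\,|K_{\lambda+a}\rangle,\qquad X_1|K_\lambda\rangle=\sum_{r\in R(\lambda)}D_{\lambda-r}(r)\,|K_{\lambda-r}\rangle .$$
*The same formulas hold for the bras $\langle K_\lambda|$, with $X_1$ and $X_{-1}$ interchanged.*

*Proof.* **Step 1: two approximate solutions.** Take $v=u$ and $V=1+xb_{-1}$. By (11), every $\Delta^{(k)}_n$ is $x^2$ times an operator independent of $x$. The coefficients of $x^1$ in (13) and (14) therefore give
$$Y(y)\,b_{-1}\,Y(y)^{-1}=b_{-1}+F(y/p)-F(y), \tag{15}$$
$$Y(y)^{-1}Y(py)=1+[b_{-1},E(y)]. \tag{16}$$

Next take $v=u/p$ and $V=1+x^{-1}b_1$. Replacing $u$ by $u/p$ multiplies $X^{(k)}$ by $p^{-k}$, and so replaces $y$ by $py$ in $Y$ and $E$. By (11), every $\Delta^{(k)}_n$ is $x^{-1}$ times an operator independent of $x$. The coefficient of $x^0$ in (14), with $y$ replaced by $y/p$, gives
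$$Y(y)^{-1}\,b_1\,Y(y)=b_1+E(y/p)-E(y). \tag{17}$$

**Step 2: the spectrum of $Y$.** Let $\tilde Y_\lambda(y)$ be the eigenvalue of $Y(y)$ on $|K_\lambda\rangle$. Suppose that $(X_{-1})_{\nu\lambda}\ne0$ or $(X_1)_{\lambda\nu}\ne0$. Then (15) or (17), together with (10) and (12), gives
$$\frac{\tilde Y_\nu(y)}{\tilde Y_\lambda(y)}=1+\frac{\kappa\omega}{\omega-y/p}-\frac{\kappa\omega}{\omega-y}=\zeta(\omega/y). \tag{18}$$
By Lemma 6, this applies to every terminal pair. Also $\tilde Y_\emptyset=\mathbb L_{00}=\prod_i(1-u_i/y)$. So $\tilde Y_\lambda=Y_\lambda$ for all $\lambda$, by induction and (3).

Now take logarithms in (18) and use (1). This gives $\sum_{a\in\nu}a^n=\omega^n+\sum_{a\in\lambda}a^n$ for all $n\ge1$. Power sums determine a finite multiset of nonzero numbers, so $\nu$ is $\lambda$ with one box added. Hence $X_{-1}$ and $b_{-1}$ add one box, while $X_1$ and $b_1$ remove one.

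**Step 3: the coefficients.** Take the residue at $y=a\in A(\lambda)$ of the $(\lambda,\lambda)$ entry of (16). By (10), it reads
$$Y_\lambda(pa)/Y'_\lambda(a)=(X_1)_{\lambda,\lambda+a}\,(b_{-1})_{\lambda+a,\lambda}.$$
By (12), this says that $(X_1)_{\lambda,\lambda+a}(X_{-1})_{\lambda+a,\lambda}=D_\lambda(a)U_\lambda(a)$. So there are nonzero numbers $\theta(\lambda,a)$ with
$$(X_{-1})_{\lambda+a,\lambda}=\theta(\lambda,a)\,U_\lambda(a),\qquad (X_1)_{\lambda,\lambda+a}=D_\lambda(a)/\theta(\lambda,a).$$

Let $a\ne a'$ lie in $A(\lambda)$, and put $\nu=\lambda+a+a'$. The commutator $[X_1,b_{-1}]$ is a multiple of $X_0$, so its $(\lambda+a,\lambda+a')$ entry vanishes. By (12), this means that
$$(X_1)_{\lambda+a,\nu}\,(X_{-1})_{\nu,\lambda+a'}=(X_{-1})_{\lambda+a,\lambda}\,(X_1)_{\lambda,\lambda+a'}.$$
By (3) and $\zeta(s)=\zeta(1/(ps))$, we have $D_{\lambda+a}(a')=D_\lambda(a')\,\zeta(a'/a)$ and $U_{\lambda+a'}(a)=U_\lambda(a)/\zeta(a'/a)$. Therefore
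$$\frac{\theta(\nu-a,a)}{\theta(\nu-a',a')}=\frac{\theta(\lambda,a)}{\theta(\lambda,a')}.$$
We prove $\theta=1$ by induction on $|\nu|$. The right side is $1$ by the induction hypothesis, so $\theta(\nu-a,a)$ does not depend on $a\in R(\nu)$. By Lemma 6, it equals $1$ for a terminal choice of $a$.

This proves the formulas for kets. Those for bras follow from orthogonality and (8). ∎

## 7. Proof of Theorem 1

Write $V(\lambda,\mu)=\langle K_\lambda|V|K_\mu\rangle$. By (10) and Proposition 7, the right sides of (13) and (14) vanish if and only if, for all $\lambda,\mu$,
$$\frac{Y_\lambda(y)}{Y_\mu(y)}\,V(\lambda,\mu)=V(\lambda,\mu)-x\sum_{r\in R(\lambda)}\frac{D_{\lambda-r}(r)\,V(\lambda-r,\mu)}{y-pr}+\frac xp\sum_{a\in A(\mu)}\frac{U_\mu(a)\,V(\lambda,\mu+a)}{y-a}, \tag{I}$$
$$x\,\frac{Y_\mu(py)}{Y_\lambda(y)}\,V(\lambda,\mu)=x\,V(\lambda,\mu)-\sum_{r\in R(\mu)}\frac{D_{\mu-r}(r)\,V(\lambda,\mu-r)}{y-r}+\sum_{a\in A(\lambda)}\frac{U_\lambda(a)\,V(\lambda+a,\mu)}{y-a}. \tag{II}$$

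**Uniqueness.** By Lemma 5, every solution of (2) satisfies (I) and (II). In the last sum of each equation, the poles $a$ are distinct and the coefficients $U$ are nonzero. So these equations determine $V(\lambda,\mu+a)$ and $V(\lambda+a,\mu)$ from matrix elements with fewer boxes in total. Hence $V$ is determined by $V(\emptyset,\emptyset)=1$.

**The function $G$ satisfies (I) and (II).** First suppose that $v_i/u_j\notin q^{\mathbb Z}t^{\mathbb Z}$ for all $i,j$. By (3), the ratios $Y_\lambda(y)/Y_\mu(y)$ and $Y_\mu(py)/Y_\lambda(y)$ equal $1$ at $y=\infty$ and are regular at $y=0$. Their only poles are simple and are those displayed on the right of (I) and (II). So it suffices to compare residues. By (4), the residues at the four types of pole agree exactly when
$$G(\lambda,\mu)=x\,r\,Y_\mu(pr)\,G(\lambda-r,\mu),\qquad G(\lambda,\mu+a)=\frac{pa}x\,Y_\lambda(a)\,G(\lambda,\mu),$$
$$G(\lambda,\mu)=\frac{pr}x\,Y_\lambda(r)\,G(\lambda,\mu-r),\qquad G(\lambda+a,\mu)=x\,a\,Y_\mu(pa)\,G(\lambda,\mu).$$
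All four are instances of (6).

To remove the assumption on $v_i/u_j$, replace $v$ by $sv$ for general $s$ and let $s\to1$. Every term of (I) and (II) is continuous at $s=1$ for general $y$.

**Existence.** Define $V$ by $V(\lambda,\mu)=G(\lambda,\mu)$. We must show that all $\Delta^{(k)}_n$ vanish.

Put $y=0$ in (I) and (II). The two ratios of $Y$-functions become $e_N(v)/e_N(u)$ and $p^{-N}e_N(u)/e_N(v)$, which do not depend on $\lambda$ or $\mu$. Since $F(0)=\kappa b_{-1}$ and $E(0)=\kappa b_1$, we get $[V,b_{\pm1}]=\eta_\pm V$ for some scalars $\eta_\pm$. Together with (11), this gives
$$[\Delta^{(k)}_n,b_{\pm1}]=\eta_\pm\,\Delta^{(k)}_n+(1-p^{\pm k})\,\Delta^{(k)}_{n\pm1}. \tag{19}$$

Now let $k\ge1$, and assume inductively that $\Delta^{(l)}_n=0$ for all $l<k$ and all $n$. The right side of (13) is zero by (I). On the left side, $\psi_i$ and $\phi_i$ are $O(1/y)$ for $i>0$. So in each block, as $y\to\infty$,
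$$0=(-y)^{-k}\Delta^{(k)}_0+O(y^{-k-1}).$$
Hence $\Delta^{(k)}_0=0$. Since $p^k\ne1$, equation (19) then gives $\Delta^{(k)}_n=0$ for all $n$.

Thus $V$ satisfies (2), and Theorem 1 is proved. ∎

## 8. The normalization conjecture

In [AFHKSY] the integral forms are normalized through their expansion in ordered monomials in the modes $X^{(k)}_{-m}$, $m\ge1$, applied to the vacuum. These monomials form a basis [O]. In [FOS, §3.5] it is conjectured that the explicit constants $C^\pm_\lambda$ give the following normalization.

**Corollary 8.** *In the expansion of $|K_\lambda\rangle$ in these monomials, the coefficient of $(X_{-1})^{|\lambda|}|0\rangle$ is $1$. In the corresponding expansion of $\langle K_\lambda|$, the coefficient of $\langle0|(X_1)^{|\lambda|}$ is $1$.*

*Proof.* Fix $u$ and let $v$ vary. By Theorem 1 and (6),
$$\langle0|V|K_\lambda\rangle=(p/x)^{|\lambda|}\prod_{a\in\lambda}\ \sum_{k=0}^N(-1)^ke_k(v)\,a^{1-k}.$$
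So for $\xi\in\mathcal F_n$, the matrix element $\langle0|V\xi$ is a polynomial of total degree at most $n$ in the variables $e_1(v),\dots,e_N(v)$. Write its coefficient of $e_1(v)^n$ as $(-p/x)^n\ell(\xi)$. Then $\ell$ is linear and $\ell(|K_\lambda\rangle)=1$.

For $m\ge1$, relation (2) gives
$$\langle0|V\,X^{(k)}_{-m}=(p^k/x)^m\,\langle0|V\,\big(X^{(k)}_0-e_k(v)\big).$$
Comparing degrees, we get $\ell(X^{(k)}_{-m}\xi)=\delta_{k1}\delta_{m1}\,\ell(\xi)$. So $\ell$ extracts the coefficient of $(X_{-1})^n|0\rangle$, which proves the first statement.

For bras, argue in the same way with the coefficient of $e_1(u)^n$, divided by $(-x/p)^n$. The two formulas needed are
$$\langle K_\lambda|V|0\rangle=x^{|\lambda|}\prod_{a\in\lambda}\ \sum_{k=0}^N(-p)^{-k}e_k(u)\,a^{1-k},\qquad X^{(k)}_m\,V|0\rangle=x^m\big(X^{(k)}_0-p^{-k}e_k(u)\big)V|0\rangle,$$
which again follow from (6) and (2). ∎
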